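\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathbf M}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[Bounded conicality of Morse quasiflats]{Bounded conicality and spherical boundaries of Morse quasiflats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Kleiner and Stadler proved that a Morse quasiflat in a proper space with a convex geodesic bicombing is sublinearly close to the geodesic cone over its Tits boundary. We show that the distance is uniformly bounded outside a set of density zero, and that properness is not needed. We also prove that the Tits boundary is homeomorphic to a sphere. Under a linear filling inequality the whole quasiflat lies within logarithmic distance of the cone, and an example shows that this is optimal.
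\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
By the Morse lemma, a quasigeodesic in a hyperbolic space stays at bounded distance from a pair of rays. In higher rank the pair of rays is replaced by a geodesic cone. Top rank quasiflats are at finite Hausdorff distance from such cones in symmetric spaces and Euclidean buildings \cite{KLe,EF}, and top-dimensional quasiflats have a similar description in polyhedral settings \cite{BKS,Hu}. For general proper spaces with convex geodesic bicombings, Kleiner and Lang \cite{KLa} obtained a sublinear estimate in top rank. Huang, Kleiner and Stadler \cite{HKS2} extended it to all Morse quasiflats. They asked when the error is bounded, and whether the boundary of the cone is a sphere.

We show that the error is always bounded in almost every direction, and that the boundary is always a topological sphere.

\subsection{The definition of Morse quasiflats}
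Throughout, $X$ is a complete metric space with a convex geodesic bicombing, for instance a complete CAT(0) space. It need not be locally compact. An $n$-dimensional quasiflat $Q\subset X$ is the image of an $(L,A)$-quasi-isometric embedding $\Phi:\R^n\to X$.

\begin{definition}[{\cite[Definitions 5.1, 5.2]{HKS2}}]
A bilipschitz $n$-flat $P$ in a space $Y$ has \emph{full support} if $H_n(P,P\setminus\{q\})\to H_n(Y,Y\setminus\{q\})$ is injective for all $q\in P$. A family of $n$-dimensional $(L,A)$-quasiflats in $X$ is \emph{uniformly Morse} if all limits of its members in asymptotic cones of $X$ have full support. We call $Q$ \emph{Morse} if $\{Q\}$ is uniformly Morse.
\end{definition}

We say that a constant \emph{depends only on the Morse data} if one value serves for all members of any given uniformly Morse family. In a proper space $X$ of asymptotic rank at most $n$, every $n$-quasiflat is Morse \cite[Introduction]{HKS1}.

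\subsection{Statement of results}
The Tits boundary $\D_TQ\subset\D_TX$ consists of the classes of unit speed rays $v$ with $\liminf_{t\to\infty}d(v(t),Q)/t=0$. The union of the rays from $p\in X$ to $\D_TQ$ is denoted by $C_p(\D_TQ)$.

\begin{theorem}[Bounded conicality]\label{thm_main}
Let $Q=\Phi(\R^n)$ be a Morse quasiflat in $X$. There is a constant $D$, depending only on the Morse data, such that the following holds for every $p\in X$.
\begin{enumerate}
\item $d_H\big(Q\cap B_p(r),\,C_p(\D_TQ)\cap B_p(r)\big)=o(r)$ as $r\to\infty$.
\item For $\HH^{n-1}$-almost every $\xi\in\D_TQ$, the ray $v$ from $p$ to $\xi$ satisfies
\[d(v(t),Q)\le D\quad\text{for all sufficiently large }t.\]
\item There is a set $E\subset\R^n$ with $\HH^n(E\cap B_0(r))=o(r^n)$ such that
\[d\big(\Phi(x),C_p(\D_TQ)\big)\le D\quad\text{for all }x\notin E.\]
\end{enumerate}
\end{theorem}

For proper $X$, part (1) is the main theorem of \cite{HKS2}. Our proof is independent of theirs and uses no currents. Parts (2) and (3) appear to be new even for top rank quasiflats in proper CAT(0) spaces.

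The exceptional set in (2) cannot be omitted. In \cite[Example 6.20]{HKS2}, two planes are glued along $\{y\ge e^x\}$, and one ray to $\D_TQ$ drifts away from $Q$ logarithmically. Replacing $e^x$ by other convex functions makes the drift exceed any given sublinear function. So there is no general rate in (1) either.

\begin{theorem}[Sphere theorem]\label{thm_sphere}
The Tits boundary of an $n$-dimensional Morse quasiflat in $X$ is homeomorphic to $\mathbb S^{n-1}$.
\end{theorem}

This answers the topological question in \cite[Remark 6.17]{HKS2}, where the conclusion was noted for polyhedral $\D_TQ$. If $X$ itself is a proper, geodesically complete CAT(0) space quasi-isometric to $\R^n$, then $\D_TX$ was known to be a homology manifold homotopy equivalent to a sphere, see \cite{CS}.

In the example just mentioned, $Q$ does lie in a bounded neighborhood of the cone. One might therefore hope that (3) holds with $E=\emptyset$. This is false, and under a linear filling inequality we find the exact order of the failure.

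\begin{theorem}[Logarithmic visibility]\label{thm_log}\
\begin{enumerate}
\item Suppose that $X$ is proper, and that every compactly supported integral $n$-cycle $S$ in $X$ has a filling of mass at most $c\,\M(S)$. For every Morse $n$-quasiflat $Q$ and every $p\in X$ there is a constant $C$ with
\[d\big(q,C_p(\D_TQ)\big)\le 2cn\log(1+d(p,q))+C\quad\text{for all }q\in Q.\]
\item There is a proper CAT(0) space $X$ satisfying this hypothesis with $n=2$ and $c=1$, a Morse $2$-quasiflat $Q\subset X$, a point $p$, and points $q_k\in Q$ with $d(p,q_k)\to\infty$, such that
\[d\big(q_k,C_p(\D_TX)\big)\ge\tfrac14\log d(p,q_k).\]
\end{enumerate}
\end{theorem}

By a theorem of Peteranderl \cite{Pe}, part (1) applies to all $n$-quasiflats in proper CAT(0) spaces of asymptotic rank $n$ and finite asymptotic Nagata dimension. Stadler \cite{St} showed that linear filling can fail without the dimension assumption.

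\subsection{Further discussion}
Several ingredients have precursors. Homological covering arguments in asymptotic cones go back to \cite{KLe}, and geodesic extension within a support set appears in \cite{BKS,Hu} and \cite[Lemma 7.1]{HKS2}. Our use of minimal blow-downs is related to the packing argument in \cite[Theorem 8.6]{KLa}. For $n\le5$, the proof of Theorem~\ref{thm_sphere} follows the scheme of Lytchak and Nagano \cite{LN}, which Fujioka and Gu \cite{FG} extended to convex bicombings. Those papers treat geodesically complete spaces, whereas we must work in a subset which need not be convex. General position by Hausdorff dimension is an idea of Siebenmann and Sullivan \cite{SS}. Like the spaces in \cite{St}, our example is built from warped products with negatively curved cross sections.

We do not know whether $\D_TQ$ is always bilipschitz to a sphere, or whether the exceptional sets in Theorem~\ref{thm_main} are needed when $X$ is proper and cocompact. The best bound in Theorem~\ref{thm_log}(1) without linear filling also remains open.

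\subsection{Structure of the paper}
Section~\ref{sec_prelim} fixes notation, and Section~\ref{sec_informal} outlines the main argument. Section~\ref{sec_full} collects the consequences of full support. Theorems~\ref{thm_main}, \ref{thm_sphere} and \ref{thm_log} are proved in Sections~\ref{sec_con}, \ref{sec_sphere} and \ref{sec_log}, respectively.

\section{Preliminaries}\label{sec_prelim}

\subsection{Metric spaces with convex geodesic bicombing}
We write $B_x(r)$ and $U_x(r)$ for closed and open balls, $N_r(\cdot)$ for closed neighborhoods, and $d_x=d(x,\cdot)$. We fix a nonprincipal ultrafilter $\omega$.

A convex geodesic bicombing selects a constant speed geodesic $\sigma_{xy}:[0,1]\to X$ between any two points. Subsegments and reversals of selected geodesics are selected, and every function $t\mapsto d(\sigma_{xy}(t),\sigma_{x'y'}(t))$ is convex. This structure passes to asymptotic cones. All geodesics and rays below are selected ones, of arbitrary constant speed. The map $h_{a,\la}(x)=\sigma_{ax}(\la)$ is $\la$-Lipschitz, and $h_{a,\la}h_{a,\la'}=h_{a,\la\la'}$.

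Fix $p\in X$. We identify the Tits cone of $X$ with the set of rays $v$ with $v(0)=p$, and write $|v|$ for the speed. The pseudometrics
\[d_t(v,w)=d(v(t),w(t))/t\]
increase to the Tits metric $d_T$ as $t\to\infty$. The dilation $(av)(t)=v(at)$ multiplies $d_T$ by $a$, and $d_T(av,bv)=|a-b||v|$. The map $\exp_p(v)=v(1)$ is $1$-Lipschitz. Put
\[\C=\{v:\liminf_{t\to\infty}d(v(t),Q)/t=0\}.\]
Then $\D_TQ$ is the unit sphere of $\C$, and $C_p(\D_TQ)=\exp_p(\C)$.

\subsection{Lipschitz quasiflats}
After moving $\Phi$ by a distance bounded in terms of $n,L,A$ and enlarging the constants, we may assume that $\Phi$ is $L$-Lipschitz \cite[Section 3.1]{HKS2}. In particular $Q$ is a proper metric space. Since $\Phi$ is bilipschitz on a suitable net, McShane's theorem gives a Lipschitz map $\pi:X\to\R^n$ and $A'=A'(n,L,A)$ with
\begin{equation}\label{eq_pi}
|\pi\Phi(x)-x|\le A',\qquad d(y,\Phi\pi(y))\le A'\,(d(y,Q)+1)
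\end{equation}
for all $x\in\R^n$ and $y\in X$.

\section{Informal discussion of the proof of Theorem~\ref{thm_main}}\label{sec_informal}

Contract $Q$ towards $p$ from scale $R$ to scale $r$. After rescaling, this map is $1$-Lipschitz. While it remains almost isometric with image near $Q$, full support forces the image to cover a definite part of $Q$. If $Q$ is as small as possible at scale $R$, such a covering map must be an isometry onto that part. This resets the error, so the contraction can be continued over any number of scales. Part (1) follows.

For (2) and (3) we use that $d_t$ increases to $d_T$. Near almost every $v\in\C$, this implies that $\exp_p$ is almost isometric on all the balls $B_{tv}(s)$, $s\le t$, once $t$ is large. At the scale $s=t$ the image is relatively close to $Q$ by (1). Full support passes this closeness down from each scale to the next, until $s$ reaches a constant given by the Morse data.

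\section{Bilipschitz flats of full support}\label{sec_full}

In this section $Y$ is complete with a convex geodesic bicombing, $\varphi:\R^n\to Y$ is an $L$-bilipschitz embedding, and $P=\varphi(\R^n)$ has full support. Extend $\varphi^{-1}$ to a $\sqrt nL$-Lipschitz map $\psi:Y\to\R^n$. The retraction $\Pi=\varphi\psi$ satisfies
\[d(y,\Pi y)\le\Lambda\,d(y,P),\qquad\Lambda=1+\sqrt nL^2.\]

\begin{lemma}\label{lem_cover}
Let $B\subset\R^n$ be a closed ball, $f:B\to Y$ continuous, and $q\in P$. If $f|_{\D B}$ is homotopic in $Y\setminus\{q\}$ to a map $\D B\to P\setminus\{q\}$ of nonzero degree, then $q\in f(B)$.
\end{lemma}

\begin{proof}
As $P$ and $Y$ are contractible, full support means that $\tilde H_{n-1}(P\setminus\{q\})\to\tilde H_{n-1}(Y\setminus\{q\})$ is injective. So $f|_{\D B}$ is not null-homotopic in $Y\setminus\{q\}$.
\end{proof}

\begin{lemma}[geodesic extension]\label{lem_ext}
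For $a\in Y$ and $\la\in(0,1]$ we have $P\subset h_{a,\la}(P)$. For every $z\in P\setminus\{a\}$ there is a ray from $a$ which passes through $z$ and stays in $P$ from there on.
\end{lemma}

\begin{proof}
Given $q\in P$, the homotopy $h_{a,t}\varphi$, $t\in[\la,1]$, avoids $q$ on the boundary of a large ball. Lemma~\ref{lem_cover} gives the first claim. For $\la<1$ we thus find $z=z_0,z_1,\dots$ in $P$ with $h_{a,\la}(z_{j+1})=z_j$. These points lie on a unit speed ray from $a$. Beyond $z$, its point at time $t$ is within $(1-\la)t$ of $P$. Since $P$ is proper, these rays subconverge to the required one as $\la\to1$.
\end{proof}

\begin{lemma}\label{lem_disc}
There are $\eta,\mu\in(0,\frac12)$, depending only on $n$ and $L$, with the following property. Let $M$ be $L$-bilipschitz homeomorphic to $\R^n$, let $u\in M$, and let $f:U_u(1)\to Y$ be a $1$-Lipschitz map with
\[d(fx,fy)\ge d(x,y)-\eta,\qquad d(fx,P)\le\eta\]
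for all $x,y$. Then:
\begin{enumerate}
\item The image of $f$ contains $P\cap B_{f(u)}(2\mu)$.
\item If $f$ is an isometric embedding, then $f(B_u(2\mu))\subset P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu=(8\sqrt nL^4)^{-1}$, $\mu=\nu/(4L^2)$ and $\eta=\mu/(2\Lambda+1)$. Let $\chi:\R^n\to M$ be an $L$-bilipschitz homeomorphism with $\chi(0)=u$. Set $B=B_0(\frac1{2L})$ and $g=\psi f\chi:B\to\R^n$. If $x,y\in B$ and $|x-y|=\frac1{2L}$, then
\[|g(x)-g(y)|\ge\frac1L\Big(\frac1{2L^2}-(2\Lambda+1)\eta\Big)\ge\frac1{4L^3}.\]
Hence $g(\frac x{1+t})-g(\frac{-tx}{1+t})\ne0$ for $x\in\D B$ and $t\in[0,1]$. This homotopy joins $g-g(0)$ to an odd map. By Borsuk's theorem, $g|_{\D B}$ has odd degree about $g(0)$, and thus about every point within $\frac1{8L^3}$ of $g(0)$.

This applies to $\psi(q)$ for any $q\in P\cap B_{f(u)}(\nu)$. For $x\in\D B$ we have $d(f\chi x,q)\ge\frac1{2L^2}-\eta-\nu>\Lambda\eta$. So the geodesic homotopy from $f\chi$ to $\Pi f\chi=\varphi g$ avoids $q$ on $\D B$. By Lemma~\ref{lem_cover}, the image of $f$ contains $P\cap B_{f(u)}(\nu)$. This gives (1).

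If $f$ is isometric, then $f^{-1}$ embeds $P\cap U_{f(u)}(\nu)$ in $M$, with image $G=f^{-1}(P)\cap U_u(\nu)$. The set $G$ is closed in $U_u(\nu)$, and it is open by invariance of domain. It meets $B_u(\eta)$ because $d(fu,P)\le\eta$. The connected set $\chi(B_0(2\mu L))$ contains $B_u(2\mu)$ and lies in $U_u(\nu)$. Hence it lies in $G$.
\end{proof}

\section{Asymptotic conicality}\label{sec_con}

Fix a Morse quasiflat $Q$ and a point $p$, and write $h_\la=h_{p,\la}$. The constants $\eta,\mu$ are those of Lemma~\ref{lem_disc}.

\subsection{Minimal blow-downs}
The \emph{blow-down} along a sequence $R_i\to\infty$ is the ultralimit $(Y,P,o)$ of $(R_i^{-1}X,Q,p)$. Here $P$ has full support and is parametrized by $\varphi=\lim_\omega\Phi(R_i\,\cdot)$. The blow-down along $(\la R_i)$ is $\la^{-1}P$. Let $K(P)$ be the closure of $P\cap U_o(2)$.

A map, continuous or not, is \emph{noncontracting} if it decreases no distance. Recall that a noncontracting self-map of a compact metric space is a surjective isometry \cite[Section 1.6]{BBI}. We call $P$ \emph{minimal} if, for every blow-down $P'$, every noncontracting map $K(P')\to K(P)$ is a surjective isometry. This depends only on the isometry type of $K(P)$.

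\begin{lemma}\label{lem_exist}
There is an unbounded set $\mathcal R\subset(0,\infty)$ such that all blow-downs along sequences in $\mathcal R$ are minimal.
\end{lemma}

\begin{proof}
The pseudometrics $d(\Phi(Rx),\Phi(Ry))/R$ on $\R^n$ are uniformly Lipschitz. Their locally uniform limits as $R\to\infty$ form a compact set $\mathcal M$ of metrics. Up to isometry, the pointed blow-downs are the spaces $(\R^n,m,0)$ with $m\in\mathcal M$.

Write $m'\preceq m$ if there is a noncontracting map $K(m')\to K(m)$. The set $\{m':m'\preceq m\}$ is closed. Indeed, let $m_j\to m'$, and let $g_j:K(m_j)\to K(m)$ be noncontracting. Each $x\in K(m')$ is a limit of points $x_j\in K(m_j)$, and $x\mapsto\lim_\omega g_j(x_j)$ is noncontracting.

By compactness every chain has a lower bound. Zorn's lemma gives $m$ such that $m'\preceq m$ implies $m\preceq m'$. Composing noncontracting maps in the two directions, we see that $m$ is minimal in the above sense. Let $\mathcal R$ be a sequence of scales along which the pseudometrics converge to $m$.
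\end{proof}

\begin{lemma}\label{lem_min}
Let $P$ be a minimal blow-down.
\begin{enumerate}
\item Let $(Y',P',o')$ be a blow-down. Let $f:P\to Y'$ be a $1$-Lipschitz map which preserves the distance from the base point, and whose image contains $P'\cap U_{o'}(2)$. Then $f$ maps $K(P)$ isometrically onto $K(P')$, and $P'$ is minimal.
\item For $\la\in(0,1]$, the map $h_{o,\la}$ takes $K(P)$ isometrically onto $K(\la^{-1}P)$, and $\la^{-1}P$ is minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, $f(K(P))\supset K(P')$. Any section $K(P')\to K(P)$ of $f$ is noncontracting, hence a surjective isometry, and $f|_{K(P)}$ is its inverse. This proves (1). By Lemma~\ref{lem_ext}, (1) applies to $h_{o,\la}:P\to\la^{-1}Y$, which gives (2).
\end{proof}

For $R\ge r>0$, let $e(R,r)$ be the least $e\ge0$ such that all $x,y\in Q\cap B_p(R)$ satisfy
\[d(h_{r/R}x,Q)\le er,\qquad d(h_{r/R}x,h_{r/R}y)\ge\tfrac rR\,d(x,y)-er.\]
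Note that $e(R,R)=0$.

\begin{proposition}\label{prop_scales}
The function $\delta(r)=\sup_{R\ge r}e(R,r)$ tends to $0$ as $r\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Suppose that $R_i\ge r_i\to\infty$, that the blow-down $P$ along $(R_i)$ is minimal, and that $e(R_i,r_i)\le\eta$. Let $\la_i\in[\mu^2,\mu]$. We claim that the blow-down along $(\la_ir_i)$ is minimal and that $\lim_\omega e(R_i,\la_ir_i)=0$.

Let $(Y',P',o')$ be the blow-down along $(r_i)$. Put $f=\lim_\omega h_{r_i/R_i}:Y\to Y'$ and $\la=\lim_\omega\la_i$. The map $f$ is $1$-Lipschitz and preserves the distance from the base point. By Lemma~\ref{lem_disc}(1), $f(P)$ contains $P'\cap B_{o'}(2\la)$. By Lemma~\ref{lem_min}(2), $\la^{-1}P$ is minimal, so Lemma~\ref{lem_min}(1) applies to $f:\la^{-1}P\to\la^{-1}Y'$. Thus $\la^{-1}P'$ is minimal, and
\[f\circ h_{o,\la}=\lim\nolimits_\omega h_{\la_ir_i/R_i}\]
maps $K(P)$ isometrically onto $K(\la^{-1}P')$. All limits of points of $Q\cap B_p(R_i)$ lie in $K(P)$, so the claim follows.

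\emph{Step 2.} Let $\mathcal R$ be any set as in Lemma~\ref{lem_exist}. Then there is $r_0$ such that $e(R,\mu^kR)\le\eta$ whenever $R\in\mathcal R$, $k\ge0$ and $\mu^kR\ge r_0$. Otherwise we find $R_i\in\mathcal R$ and $k_i$ with $\mu^{k_i}R_i\to\infty$ and $e(R_i,\mu^{k_i}R_i)>\eta$. Take $k_i$ to be the least such exponent for $R_i$. Then $k_i\ge1$, and Step 1 with $r_i=\mu^{k_i-1}R_i$ and $\la_i=\mu$ gives a contradiction.

\emph{Step 3.} Let $R_i\in\mathcal R$ and $\mu R_i\ge r_i\to\infty$. Write $r_i=\la_i\mu^{k_i}R_i$ with $k_i\ge0$ and $\la_i\in[\mu^2,\mu]$. By Steps 1 and 2, the blow-down along $(r_i)$ is minimal and $\lim_\omega e(R_i,r_i)=0$.

Since $\mathcal R$ is unbounded, this shows that every blow-down is minimal. We may therefore take $\mathcal R=(0,\infty)$. It follows that $\lim_\omega e(R_i,r_i)=0$ whenever $\mu R_i\ge r_i\to\infty$. For $\mu R_i\le r_i\le R_i$ the same holds by Lemma~\ref{lem_min}(2).
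\end{proof}

\subsection{The tangent cone at infinity}

\begin{proposition}\label{prop_cone}
For every blow-down, $\iota(v)=(v(R_i))_i$ defines an isometry of $\C$ onto $P$. In particular, $\C$ is $L$-bilipschitz homeomorphic to $\R^n$. Moreover, $d(v(t),Q)/t\to0$ as $t\to\infty$, uniformly for $v$ in bounded subsets of $\C$.
\end{proposition}

\begin{proof}
Let $\C'\subset\C$ be the set of rays with $d(v(t),Q)/t\to0$. The map $\iota$ embeds the Tits cone isometrically in $Y$, and $\iota(\C')\subset P$.

Represent $x\in P$ by points $x_i\in Q\cap B_p(NR_i)$, and put $x_i(t)=h_{t/R_i}(x_i)$ for $t\le R_i$. Then
\begin{equation}\label{eq_near}
d(x_i(t),Q)\le Nt\,\delta(Nt).
\end{equation}
Fix $t$, and let $r\ge t$ be large. For all but finitely many $i$, the point $x_i(t)=h_{t/r}(x_i(r))$ lies within $Nt\,\delta(Nr)$ of the compact set $h_{t/r}(Q\cap B_p(2Nr))$. By Proposition~\ref{prop_scales}, the sequence $(x_i(t))_i$ is totally bounded. As $X$ is complete, $v_x(t)=\lim_\omega x_i(t)$ exists in $X$.

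The curve $v_x$ is a ray from $p$, and $v_x\in\C'$ by \eqref{eq_near}. For two such points $x,y$ we have
\[d(x,y)-N\delta(Nt)\le d_t(v_x,v_y)\le d(x,y).\]
So $x\mapsto v_x$ is well defined and isometric. Then $x\mapsto\iota(v_x)$ is an isometric self-map of the proper space $P$ which fixes $o$, so it is onto. Thus $\iota(\C')=P$.

Given $v\in\C$, choose $R_i\to\infty$ with $d(v(R_i),Q)/R_i\to0$. For this blow-down $x=\iota(v)$ lies in $P$, and $v=v_x\in\C'$. Hence $\C=\C'$. The convergence is uniform because balls in $\C$ are compact and the functions $v\mapsto d(v(t),Q)/t$ are $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(1)]
Let $R_i\to\infty$. The unit ball of $\C$ is compact, so the sets $C_p(\D_TQ)\cap B_p(R_i)$ have ultralimit $P\cap B_o(1)$. The ultralimit of $Q\cap B_p(R_i)$ is a closed set between $P\cap U_o(1)$ and $P\cap B_o(1)$. Since $P\cong\C$ is a cone, it also equals $P\cap B_o(1)$. As $(R_i)$ was arbitrary, the claim follows.
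\end{proof}

\begin{corollary}\label{cor_degree}
The Lipschitz map $g=\pi\circ\exp_p:\C\to\R^n$ satisfies $|g(v)|\ge|v|/(2L)$ for large $|v|$. It is proper, of degree $\pm1$, and hence onto.
\end{corollary}

\begin{proof}
Let $R_i\to\infty$. By \eqref{eq_pi} and Proposition~\ref{prop_cone}, the maps $v\mapsto g(R_iv)/R_i$ converge along $\omega$, locally uniformly, to $\varphi^{-1}\iota$. This is an $L$-bilipschitz homeomorphism which sends the vertex to $0$. Both the estimate and the degree follow.
\end{proof}

\subsection{Bounded distance along almost every ray}
Call $v\in\C$ \emph{regular} if for each $\eps>0$ there is $t$ such that, for all sufficiently small $s>0$,
\begin{equation}\label{eq_reg}
d_T-d_t\le\eps s\quad\text{on }B_v(s)\times B_v(s).
\end{equation}
Here balls are taken in $(\C,d_T)$. Regularity is invariant under dilations.

\begin{lemma}\label{lem_reg}
$\HH^n$-almost every point of $\C$ is regular, and so is $\HH^{n-1}$-almost every point of $\D_TQ$. If $v$ is regular and $\eps>0$, then for all large $t$ the estimate \eqref{eq_reg} holds for all $s\in(0,1]$ simultaneously.
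\end{lemma}

\begin{proof}
Use a bilipschitz chart to view $d_1,d_2,\dots$ and $d_\infty=d_T$ as Lipschitz pseudometrics on $\R^n$. By Kirchheim's theorem \cite[Theorem 2]{Ki}, for almost every $x$ and all $j\le\infty$ there are seminorms $\|\cdot\|_{j,x}$ with
\[d_j(y,z)=\|y-z\|_{j,x}+o(|y-x|+|z-x|).\]
They are nondecreasing in $j$.

Length is a supremum over partitions, so the $d_j$-length of a segment increases to its $d_\infty$-length. Fix a unit vector $u$. On almost every line parallel to $u$, these lengths are the integrals of $\|u\|_{j,x}$. Monotone convergence and Fubini's theorem give $\|u\|_{j,x}\to\|u\|_{\infty,x}$ for almost every $x$. Using a countable dense set of vectors $u$, we see that the seminorms converge uniformly on the unit sphere for almost every $x$. Every such $x$ is regular.

The nonregular points thus form an $\HH^n$-null cone. By Eilenberg's coarea inequality, its intersection with almost every sphere about the vertex is $\HH^{n-1}$-null. By dilation the same holds for the unit sphere.

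Finally, suppose \eqref{eq_reg} holds for some $t$ and all $s\le s_1$. By monotonicity it persists for larger $t$. By Dini's theorem $d_t\to d_T$ uniformly on $B_v(1)\times B_v(1)$, which covers $s\in[s_1,1]$.
\end{proof}

\begin{lemma}\label{lem_step}
There is $s_0>0$, depending only on the Morse data, with the following property. Let $M$ be $L$-bilipschitz homeomorphic to $\R^n$, let $u\in M$ and $s\ge s_0$. If $f:B_u(s)\to N_{\eta s}(Q)$ is $1$-Lipschitz and $d(fx,fy)\ge d(x,y)-s/s_0$ for all $x,y$, then
\[f(B_u(\mu s))\subset N_{\eta\mu s}(Q).\]
\end{lemma}

\begin{proof}
Otherwise take counterexamples $f_i,u_i,s_i,Q_i$ for $s_0=i$, with the $Q_i$ in a uniformly Morse family. Rescale by $s_i^{-1}$ and pass to the ultralimit based at $f_i(u_i)$. The $Q_i$ converge to an $L$-bilipschitz flat $P$ of full support. The $f_i$ converge to an isometric embedding $f$ as in Lemma~\ref{lem_disc}. It sends a point of $B_u(\mu)$ to distance at least $\eta\mu$ from $P$, contrary to part (2) of that lemma.
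\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(2) and (3)]
Let $v$ be regular and let $t$ be large. Lemma~\ref{lem_reg} with $\eps=1/s_0$ gives, for every $s\in(0,t]$,
\[d(\exp_pw,\exp_pw')\ge d_T(w,w')-s/s_0\qquad(w,w'\in B_{tv}(s)).\]
By Proposition~\ref{prop_cone}, the inclusion $\exp_p(B_{tv}(s))\subset N_{\eta s}(Q)$ holds for $s=t$. Lemma~\ref{lem_step} yields it for $s=\mu t,\mu^2t,\dots$ in turn, up to and including the first value below $s_0$. Therefore $d(v(t),Q)\le\eta s_0$. Together with Lemma~\ref{lem_reg}, this proves (2).

Let $E_0=\{w\in\C:d(\exp_pw,Q)>\eta s_0\}$. By dominated convergence,
\[r^{-n}\,\HH^n\{w\in E_0:|w|\le r\}=\HH^n\{v\in\C:|v|\le1,\ rv\in E_0\}\to0.\]
By Corollary~\ref{cor_degree}, the set $E=g(E_0)$ has density zero in $\R^n$, and every $x\notin E$ equals $g(w)$ for some $w\notin E_0$. Then \eqref{eq_pi} gives $d(\Phi(x),\exp_pw)\le A'(\eta s_0+1)$. This proves (3).
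\end{proof}

\section{The Tits boundary of a Morse quasiflat}\label{sec_sphere}

\subsection{Results from geometric topology}
A map has \emph{locally uniformly contractible fibers} if every neighborhood $U$ of a point contains a neighborhood $V$ of it such that, for every fiber $N$ meeting $V$, the set $N\cap V$ is contractible in $N\cap U$. We use the following theorems, in which all spaces are finite-dimensional, locally compact, separable and metrizable. For (T1)--(T4) in this form, see \cite[Theorems 2.4, 4.5, 4.10, 4.8]{LN}.
\begin{itemize}
\item[(T1)] (Moore) Homology manifolds of dimension at most $2$ are manifolds.
\item[(T2)] (Ungar) An open surjection from a compact space to a compact ANR with locally uniformly contractible fibers is a Hurewicz fibration.
\item[(T3)] (Raymond) The fibers of a Hurewicz fibration from a homology $m$-manifold to an open interval are homology $(m-1)$-manifolds.
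\item[(T4)] A Hurewicz fibration between ANRs whose fibers are closed $m$-manifolds is a fiber bundle.
\item[(T5)] Let $Z$ be a compact ANR homology manifold of dimension at least $5$ such that $Z\times\R$ is a manifold. If any two maps $D^2\to Z$ can be approximated by maps with disjoint images, then $Z$ is a manifold.
\end{itemize}
In (T5), $Z$ has a resolution by Quinn \cite{Qu}, so Edwards' theorem applies \cite{Ed,DH}. We also use the topological Poincar\'e conjecture, which is known in all dimensions.

\subsection{Strained maps}
Let $P\subset Y$ be as in Section~\ref{sec_full}. Let $F=(f_1,\dots,f_k):P\to\R^k$, $0\le k\le n$, consist of distance functions from points of $P$.

\begin{definition}
$F$ is \emph{strained} at $y\in P$ if there are continuous maps $m_1,\dots,m_k$ from a neighborhood of $(y,0)$ in $P\times\R$ to $P$ with
\[d(m_j(z,t),z)\le2|t|,\qquad|f_i(m_j(z,t))-f_i(z)-\delta_{ij}t|\le3^{-n}|t|\quad(i\le j).\]
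Here $\delta_{ij}$ is the Kronecker symbol. The condition is open in $y$.
\end{definition}

\begin{lemma}\label{lem_retract}
If $F$ is strained at $y$, there is a continuous map $\varrho$ from a neighborhood of $(y,F(y))$ in $P\times\R^k$ to $P$ with
\[F(\varrho(z,a))=a,\qquad d(\varrho(z,a),z)\le2\cdot3^n\,|F(z)-a|_\infty.\]
Consequently, near $y$ the map $F$ is open and has locally uniformly contractible fibers.
\end{lemma}

\begin{proof}
Put $e=|F(z)-a|_\infty$ and $z_0=z$. Define $t_j=a_j-f_j(z_{j-1})$ and $z_j=m_j(z_{j-1},t_j)$. Then $|t_j|\le e+2\sum_{i<j}|t_i|$, so $\sum_j|t_j|\le3^ne/2$. Hence $d(z_k,z)\le3^ne$ and
\[|f_i(z_k)-a_i|\le3^{-n}\sum_{j\ge i}|t_j|\le e/2.\]
For $(z,a)$ near $(y,F(y))$, the iterates of $z\mapsto z_k$ are therefore defined and converge uniformly to the required map. Openness is immediate. To contract the part of $F^{-1}(a)$ in a small topological ball of $P$, compose a contraction of the ball with $\varrho(\cdot,a)$.
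\end{proof}

Geodesics between points of $P$ may leave $P$. The main point of the next proof is that the relevant ones do so only at a small rate.

\begin{lemma}\label{lem_add}
Let $k<n$ and let $F$ be strained at $x$. Then $(F,d_x)$ is strained at every $y\in P\setminus\{x\}$ with $F(y)=F(x)$ which is sufficiently close to $x$.
\end{lemma}

\begin{proof}
Only $m_{k+1}$ has to be constructed. Fix $\eps\in(0,\frac12)$, small in terms of $n$ and $L$. In this proof $h_s=h_{x,s}$. For $u,v$ in the compact set $P\cap B_x(1)$, the functions $d(h_su,h_sv)/s$ and $(f_i(h_su)-f_i(x))/s$ are bounded, uniformly Lipschitz, and monotone in $s$. So they converge uniformly as $s\to0$. Also $P\cap B_x(s)\subset h_s(P\cap B_x(1))$ by Lemma~\ref{lem_ext}. Hence, if $r=d(x,y)$ is small enough, all $u,v\in P\cap B_x(12r)$ satisfy
\begin{gather}
d(u,v)\le2\,d(h_{1/2}u,h_{1/2}v)+\eps r,\label{eq_a}\\
f_i(u)-2f_i(h_{1/2}u)+f_i(x)\le\eps r.\label{eq_b}
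\end{gather}

For $z\in P\cap U_y(\eps r)$ choose a ray $c=c_z$ with $c(0)=x$, $c(1)=z$ and $c([1,\infty))\subset P$. Its speed $\ell=d(x,z)$ lies in $[r/2,2r]$. Let $|s|\le\frac12$. We establish three properties of $c$.

\emph{The functions $f_i$ are almost constant along $c$.} Since $f_i(y)=f_i(x)$, we have $|f_i(c(1))-f_i(c(0))|\le\eps r$. Then \eqref{eq_b} gives $f_i(c(2))-f_i(c(1))\le2\eps r$. By convexity of $f_i\circ c$,
\[|f_i(c(1+s))-f_i(z)|\le2\eps r|s|.\]

\emph{The ray $c$ is almost tangent to $P$ at $z$.} Apply Lemma~\ref{lem_ext} with center $c(2)$. We obtain a geodesic $\gamma:[\frac12,2]\to P$ which agrees with $c$ on $[1,2]$. Next choose a ray $c'$ from $x$ with $c'(\frac12)=\gamma(\frac12)$ which stays in $P$ afterwards. Then $d(x,c'(2))\le6\ell\le12r$. Put $\Delta=d(c(2),c'(2))$. The convex function $d(\gamma(\cdot),c'(\cdot))$ vanishes at $\frac12$ and equals $\Delta$ at $2$, so $d(c(1),c'(1))\le\Delta/3$. Now \eqref{eq_a} gives $\Delta\le\frac23\Delta+\eps r$, that is, $\Delta\le3\eps r$. Therefore $d(c(\frac12),\gamma(\frac12))\le\Delta/4\le\eps r$. Since $c(1)=\gamma(1)$, convexity yields
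\[d(c(1+s),P)\le2\eps r|s|.\]

\emph{The ray $c$ is close to a continuous choice.} Put $\bar y=c_y(2)$. By \eqref{eq_a}, $d(c(2),\bar y)\le3\eps r$. Define $\beta(z,s)=h_{1+s}(z)$ for $s\le0$, and $\beta(z,s)=\sigma_{z\bar y}(s)$ for $s\ge0$. The map $\beta$ is continuous, and
\[d(\beta(z,s),c(1+s))\le3\eps r|s|.\]

For $|t|<r/4$ set $m_{k+1}(z,t)=\Pi(\beta(z,t/\ell))$. By the last two estimates, this point lies within $10(1+\Lambda)\eps|t|$ of $c(1+t/\ell)$. The latter point is at distance $|t|$ from $z$ and at distance $d_x(z)+t$ from $x$. With the first estimate, this gives the required inequalities for small $\eps$.
\end{proof}

Call $N\subset P$ a \emph{$k$-fiber} if it is a homology $(n-k)$-manifold, and an open subset of a fiber of a map $F:P\to\R^k$ as above which is strained at all points of $N$. By Lemma~\ref{lem_retract}, $N$ is locally contractible and hence an ANR. The flat $P$ itself is a $0$-fiber.

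\begin{lemma}\label{lem_fibers}
Let $N$ be a $k$-fiber of dimension $m=n-k\ge1$, and let $x\in N$.
\begin{enumerate}
\item For small $r_0$, the map $d_x:N\cap\{0<d_x<r_0\}\to(0,r_0)$ is a Hurewicz fibration whose fibers are compact $(k+1)$-fibers.
\item If $m\le3$, then $N$ is a manifold.
\item If $m=4$, then $x$ has an open neighborhood in $N$ which is an open cone, with vertex $x$, over a closed connected $3$-manifold.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $r_0$ the map in (1) is proper. By Lemmas~\ref{lem_retract} and \ref{lem_add}, it is open and has locally uniformly contractible fibers. Its domain is nonempty since $m\ge1$, so it is onto. By (T2) it is a Hurewicz fibration over every compact subinterval, hence over $(0,r_0)$. Now (T3) gives (1).

Suppose the fibers in (1) are manifolds. By (T4) the fibration is a bundle over an interval, hence trivial. Thus $N\cap U_x(r_0)$ is an open cone over a closed manifold $M$. Since $N$ is a homology manifold, $M$ has the homology of $\mathbb S^{m-1}$.

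For $m\le2$, claim (2) is (T1). For $m=3$ the previous paragraph applies by (T1), and $M\cong\mathbb S^2$, which proves (2). By (2) it then applies for $m=4$, which proves (3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm_sphere}}
Put $Z=\D_TQ$. By Proposition~\ref{prop_cone} we may identify $\C$ with a blow-down $P=\varphi(\R^n)$. The map $(a,\xi)\mapsto a\xi$ is a locally Lipschitz homeomorphism $(0,\infty)\times Z\to P\setminus\{o\}$. Hence $Z$ is a compact ANR homology $(n-1)$-manifold, homotopy equivalent to $\mathbb S^{n-1}$. By the Poincar\'e conjecture it suffices to show that $Z$ is a manifold.

\emph{Case $n\le4$.} All spheres about $o$ in $P$ are homeomorphic to $Z$, and the small ones are $1$-fibers by Lemma~\ref{lem_fibers}(1). They are manifolds by (T1) and Lemma~\ref{lem_fibers}(2).

\emph{Case $n=5$.} In the same way, each $\xi\in Z$ has a neighborhood $V$ which is an open cone over a closed connected $3$-manifold $M$. The set $O=\varphi^{-1}\{a\zeta:a>0,\ \zeta\in V\}$ is open in $\R^5$ and contractible. The curve $\Gamma=\varphi^{-1}\{a\xi:a>0\}$ is Lipschitz and closed in $O$, and $O\setminus\Gamma$ is homotopy equivalent to $M$.

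A polygonal loop in $O\setminus\Gamma$ bounds a piecewise linear disk in $O$. The translation vectors which make this disk meet $\Gamma$ form a set of Hausdorff dimension at most $3$. So arbitrarily small translates of the disk avoid $\Gamma$. Thus $\pi_1(M)=1$. By Perelman's theorem $M\cong\mathbb S^3$, and $V\cong\R^4$.

\emph{Case $n\ge6$.} Approximate two given maps $D^2\to Z$ by Lipschitz maps $f,f':D^2\to P\setminus\{o\}$. The set
\[\{\varphi^{-1}(a f(x))-\varphi^{-1}(f'(y)):a>0,\ x,y\in D^2\}\]
has Hausdorff dimension at most $5<n$. Choose a small vector $u\in\R^n$ outside it. The radial projections to $Z$ of $f$ and of $\varphi(\varphi^{-1}f'+u)$ are disjoint, and they approximate the given maps. By (T5), $Z$ is a manifold.\qed

\section{Hausdorff distance to a cone}\label{sec_log}

\subsection{Proof of Theorem~\ref{thm_log}(1)}
We use metric integral currents as in \cite{KLa}. Compactly supported cycles in $X$ have compactly supported minimal fillings \cite[Theorem 2.4]{KLa}. Let $T=\Phi_\#\bb{\R^n}$. By \cite[Lemma 3.4 and Proposition 3.6]{KLa} there are $a,\theta,\Theta>0$ such that $d_H(Q,\spt T)\le a$ and, for all $q\in\spt T$ and $s>a$:
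\begin{itemize}
\item $\|T\|(B_q(s))\le\Theta s^n$;
\item every compactly supported integral $(n+1)$-current $V$ with $\spt(T-\D V)\cap B_q(s)=\emptyset$ has $\M(V)\ge\theta s^{n+1}$.
\end{itemize}
It suffices to treat $q\in\spt T$ with $r=d(p,q)$ large. Put $\rho=d(q,C_p(\D_TQ))\le r$.

Let $\chi:\R^n\to\C$ be an $L$-bilipschitz homeomorphism which sends $0$ to the vertex, and put $f=\exp_p\circ\chi$. By Corollary~\ref{cor_degree} we can choose $\chi$ so that $\pi f$ has degree $1$. Then $(\Phi\pi f)_\#\bb{\R^n}=T$. We have $d(p,f(x))\ge|x|/L$. Also $d(f(x),\Phi\pi f(x))=o(|x|)$, by \eqref{eq_pi} and Proposition~\ref{prop_cone}. So for $|x|\ge4Lr$, the geodesic from $f(x)$ to $\Phi\pi f(x)$ avoids $B_p(3r)$.

Let $B=B_0(4Lr)$, and let $H$ be the chain swept out by these geodesics for $x\in\D B$. With the appropriate orientation of $H$,
\[S=(\Phi\pi f)_\#\bb B-f_\#\bb B-H\]
is a cycle of mass $O(r^n)$, and it agrees with $T$ on $U_q(\rho)$.

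Let $V$ be a minimal filling of $S$, and put $m(s)=\|V\|(B_q(s))$. Then $m(\rho)\le c\,\M(S)=O(r^n)$. For almost every $s\in(2a,\rho)$, the restriction of $V$ to $B_q(s)$ is a minimizing integral current. Its boundary is the restriction of $T$ plus a slice of mass at most $m'(s)$, supported on the sphere of radius $s$. Hence
\[\theta(s/2)^{n+1}\le m(s)\le c\,\big(\Theta s^n+m'(s)\big).\]
So there is $s_1$, independent of $q$, such that $m\ge1$ and $m'\ge m/(2c)$ almost everywhere on $(s_1,\rho)$. As $m$ is nondecreasing, integration gives $\rho\le2cn\log r+O(1)$.\qed

\subsection{Proof of Theorem~\ref{thm_log}(2)}
We insert a sequence of thin wedges in the plane. Each contains a three-dimensional bulge. The rays from $p$ run along the bottom of the bulge, while $Q$ takes a shortcut over its top.

\emph{Step 1: the wedges.} For an integer $k\ge1$ put
\[\tau=e^{4k},\qquad M=2e^{2k},\qquad\eps_k=(1+2k)M/\tau.\]
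Note that $\sum_k\eps_k<\infty$. Let $b(t)=\frac{2k}\tau\min\{t,\tau-t\}$ on $[0,\tau]$, and $b(t)=0$ for $t\ge\tau$. With its length metric, $G=\{(t,y):t\ge0,\ 0\le y\le b(t)\}$ is a flat triangle with a ray attached at a vertex. So it is CAT(0). Define $w:G\to[0,\infty)$ by $w(0,0)=0$ and
\[w(t,y)=\frac{Mt}\tau\,e^{-\tau y/t}\quad(0<t\le\tau),\qquad w(t,0)=M+\eps_k(t-\tau)\quad(t\ge\tau).\]
On the triangle $w$ is convex, being the perspective of a convex function. There it satisfies
\begin{equation}\label{eq_w}
0\le\D_tw\le M/\tau,\qquad-M\le\D_yw\le-w.
\end{equation}
A geodesic in the triangle arrives at $(\tau,0)$ with $|dy/dt|\le2k/\tau$, so $w$ has slope at most $\eps_k$ along it. Hence $w$ is convex on all of $G$.

By Alexander and Bishop \cite[Theorem 1.1]{AB}, a warped product of complete CAT(0) spaces with a nonnegative, convex, Lipschitz warping function is CAT(0). Thus $W_k=G\times_w[0,1]$, with length element $dt^2+dy^2+w^2d\vartheta^2$, is CAT(0). Its \emph{sides} are the two rays $\{y=0,\vartheta=0\}$ and $\{y=0,\vartheta=1\}$. They start at the apex $t=0$.

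\emph{Step 2: the space.} Let $p$ be the origin of the Euclidean plane, and let $\alpha_k=2^{-k}$. Cut the plane open along each ray $J_k=\{(r\cos\alpha_k,r\sin\alpha_k):r\ge k\}$. Glue the lower and upper banks by arclength to the sides $\vartheta=0$ and $\vartheta=1$ of $W_k$. The slits are disjoint and locally finite, so the resulting length space $X$ is proper.

By Reshetnyak's gluing theorem, $X$ is locally CAT(0). To see this at an apex, first glue a quarter plane to each side of $W_k$. The two free edges then form a geodesic line, to which a half plane can be glued. Extend $y$ by zero to a $1$-Lipschitz function on $X$. Then $X$ deformation retracts to the topological plane $\{y=0\}$. By the Cartan--Hadamard theorem, $X$ is CAT(0).

The function equal to the Euclidean norm on the slit plane, and to $k+t$ on $W_k$, is $1$-Lipschitz. So the radial lines which miss the slits are geodesic rays. The same holds for a segment from $p$ to an apex followed by a curve $\{y=0,\vartheta=\mathrm{const}\}$. These rays cover $\{y=0\}$. The components of $\{y>0\}$ are bounded, so every ray from $p$ meets $\{y=0\}$ arbitrarily far out. By uniqueness of geodesics,
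\[C_p(\D_TX)=\{y=0\}.\]
The point $q_k=(\tau/2,k,0)\in W_k$ has distance at least $k$ from this set, and $k\le d(p,q_k)\le2k+\tau/2\le e^{4k}$.

\emph{Step 3: linear filling.} The compact sets $\Omega_k=W_k\cap\{t\le\tau\}$ are pairwise disjoint, and their complement is $\HH^3$-null. Each is convex: $W_k$ is locally convex in $X$, and collapsing the ray of $G$ gives a $1$-Lipschitz retraction $W_k\to\Omega_k$.

A compactly supported integral $2$-cycle in $X$ bounds a compactly supported integral $3$-current $V$, which is a finite sum of currents $V_k$ in the $\Omega_k$. Each $V_k$ is given by an integer valued BV function $u$. The mass of $\D V_k$ is the Riemannian total variation of $u$, including its jump at $\D\Omega_k$. By \eqref{eq_w}, the unit vector field $\D_y$ has divergence $\D_yw/w\le-1$. The divergence theorem gives
\[\M(V_k)=\int|u|\le-\int|u|\operatorname{div}\D_y\le\M(\D V_k).\]
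So $\M(V)\le\M(\D V)$. By Wenger \cite{We}, a sub-Euclidean filling inequality for $2$-cycles forces the asymptotic rank to be at most $2$. Hence every $2$-quasiflat in $X$ is Morse.

\emph{Step 4: the quasiflat.} Let $Q$ be the union of the slit plane and the sets
\[Q_k=\{\vartheta=0\}\cup\{y=b(t)\}\cup\{\vartheta=1\}\subset W_k.\]
It contains the points $q_k$. It remains to show that $Q$ is a bilipschitz plane.

Put $\bar w(t)=w(t,b(t))$. The cross section of $Q_k$ at $t$ is an arc of length $\ell_k(t)=2b(t)+\bar w(t)$. By \eqref{eq_w}, $|\bar w'|\le\eps_k$ and $|\ell_k'|\le2\eps_k$. The function
\[s=(1-\vartheta)\,y+\vartheta\,(\ell_k(t)-y)\]
on $W_k$ restricts to arclength on each of these arcs. We have $|\D_ys|\le1$ and $|\D_ts|\le2\eps_k$. For $0<t\le\tau$ we have $\bar w\tau/t\ge Me^{-2k}=2$, and so
\[0\le\D_\vartheta s=\bar w+2(b-y)\le\bar w\,e^{(b-y)\tau/t}=w.\]
For $t\ge\tau$ we have $\D_\vartheta s=w$. Thus $s$ is Lipschitz, uniformly in $k$.

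Conversely, on each of the three parts of $Q_k$, a point is a uniformly Lipschitz function of $(t,s)$. On $\{\vartheta=0\}$ we have $y=s$, and on $\{\vartheta=1\}$ we have $y=\ell_k-s$. On $\{y=b\}$ we have $\bar w\,d\vartheta=ds-(b'+\vartheta\bar w')\,dt$.

Define $\Psi:X\to\R^2$ on the slit plane by
\[\Psi(x_1,x_2)=\Big(x_1,\ x_2+\sum_k\ell_k\big(x_1/\cos\alpha_k-k\big)\Big).\]
The sum runs over the slits which pass vertically below the point, where a slit counts as lying below its upper bank. On $W_k$ put $\Psi(t,y,\vartheta)=\Psi(t,0,0)+(0,s)$. The definitions agree on the banks. Since $\ell_k(0)=0$ and $\sum\eps_k<\infty$, the map $\Psi$ is locally Lipschitz with a uniform constant, hence Lipschitz.

Considering one vertical line at a time, we see that $\Psi|_Q$ is a bijection onto $\R^2$. Its inverse is continuous. It is also locally Lipschitz, with a uniform constant, off a locally finite family of Lipschitz graphs. Hence the inverse is Lipschitz, and $Q$ is a bilipschitz plane.\qed

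\end{document}
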